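# Optimal pairing temperature of spin-polarized fermions in a dipolar condensate: a ceiling for the homogeneous mixture and a bilayer that exceeds it

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study odd-parity pairing of spin-polarized fermions in a dipolar condensate, keeping retardation, phonon screening and the fermion self-energy. Within Eliashberg theory we prove that every stable homogeneous mixture obeys $k_BT_c\le(1-\varepsilon_{dd})n_BU_{BB}/2\pi$, which excludes the optimum previously proposed for this system. Confining the fermions to two layers perpendicular to the dipoles removes this ceiling. Closely spaced layers reach at least $0.30(1+2\varepsilon_{dd})n_BU_{BB}$ at small Fermi momentum. As $\varepsilon_{dd}\to1$, layers many healing lengths apart also pair, at an optimal temperature between $0.11$ and $0.15$ times the in-plane phonon energy at $2k_F$. At $\varepsilon_{dd}=1$, where no homogeneous mixture is stable, this temperature lies between $0.48$ and $0.60$ times $(m_F/m_B)T_F$, and it is reached before the layers phase separate.

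## I. INTRODUCTION

Identical fermions can pair only in states of odd parity, and their direct interaction in these channels is very weak. A condensate supplies a stronger attraction through its phonons [1], but the same attraction eventually destabilizes the mixture [2]. Kain and Ling [3] showed that the anisotropic phonons of a dipolar condensate greatly increase the odd-parity coupling. Using a static interaction, and a phase boundary computed without the dipolar term, they estimated an optimal critical temperature of order 100 nK.

For nondipolar condensates, retardation and screening have been treated in Eliashberg theory [4–6]. Reference [6] reaches $0.1\,T_F$ with light bosons, at couplings beyond its mean-field stability boundary. A power-law $T_c$ near the instability was recently proposed for a two-dimensional uncondensed Bose gas [7]. Dipolar mixtures with both species confined to a plane were studied in Refs. [8,9]. Pairing between two layers through a three-dimensional medium was proposed by Nishida [10] and developed for condensates in Refs. [11,12], where the range of the attraction is the healing length.

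In this work we return to the optimization problem of Ref. [3]. Let $\varepsilon\equiv\varepsilon_{dd}$ be the dipolar strength relative to the contact interaction, and let $\mu=n_BU_{BB}$. Let $T_c^*$ be the supremum of $T_c$ over all stable Bose-Fermi couplings. With $\hbar=k_B=1$, we prove

$$T_c^*\le(1-\varepsilon)\mu/2\pi\qquad\text{(homogeneous mixture)},\tag{1}$$

$$T_c^*\ge0.30\,(1+2\varepsilon)\mu\qquad\text{(close layers)},\tag{2}$$

$$0.11E\le T_c^*\le0.15E\qquad\text{(distant layers)}.\tag{3}$$

Here $E$ is the in-plane phonon energy at wave number $2k_F$. Equations (2) and (3) hold in limits specified below, and we also give bounds at finite parameters. The bilayer geometry is that of Refs. [10–12]. The bounds are new to our knowledge, as is the mechanism behind Eq. (3): near $\varepsilon=1$ the attraction between the layers becomes independent of their distance.

The paper is organized as follows. Section II sets up the theory and two tests for pairing. Section III treats the homogeneous mixture and Sec. IV the bilayer. Section V addresses phase separation and compares the optima. We conclude in Sec. VI.

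## II. THEORETICAL FORMULATION

### A. Bare Model

The condensate is that of Ref. [3], with dipoles along $z$ and $0\le\varepsilon\le1$. We write $v=\sqrt{\mu/m_B}$, $\xi=1/\sqrt{4m_B\mu}$, $\delta=k_F\xi$ and $c=1+2\varepsilon$, so that $v/\xi=2\mu$. A wave vector $\mathbf k$ has in-plane component $\mathbf q$ and axial component $p$. The Bogoliubov density response at imaginary frequency $\nu$ is $d/U_{BB}$, where

$$d(\mathbf k,\nu)=\left[1-\varepsilon+3\varepsilon\frac{p^2}{k^2}+\xi^2k^2+\frac{\nu^2}{v^2k^2}\right]^{-1}.\tag{4}$$

For in-plane phonons we define

$$e_q=\frac{q^2}{2m_B},\qquad E_q^2=e_q^2+2(1-\varepsilon)\mu e_q,\qquad R=\sqrt{E_q^2+\nu^2}.$$

The fermions couple linearly to the condensate density with strength $U_{BF}$. In the homogeneous mixture they fill a Fermi sphere, and $\lambda=m_Fk_FU_{BF}^2/(2\pi^2U_{BB})$.

In the bilayer they occupy two equally filled layers without tunneling. The normalized density profiles are $\rho_{1,2}=\rho(z\mp b/2)$. We assume that $\rho$ is supported in an interval of length at most $b$, that $\rho\le1/\ell$, and that $\int\rho'^2dz<\infty$. We set $N=m_F/2\pi$ and $G=NU_{BF}^2/U_{BB}$.

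### B. Effective Interaction

The dimensionless bare attraction in the homogeneous mixture is $\chi=\lambda d$. In the bilayer, density waves that are even or odd in the layer index feel

$$\chi_\pm(q,\nu)=G\int\frac{dp}{2\pi}\,|\tilde\rho(p)|^2\,(1\pm\cos pb)\,d(\mathbf k,\nu).\tag{5}$$

Screening replaces each $\chi$ by $D=\chi/(1-L\chi)$, where $L$ is the Lindhard function divided by the density of states. The mixture is linearly stable when $L\chi<1$ at $\nu=0$ for every wave vector.

In three dimensions we use only that $0\le L\le1$ and that the static $L$ tends to $1$ as $k\to0$. In a layer we use the static function [13], which equals $1$ for $q\le2k_F$ and is at most $4k_F^2/q^2$ beyond. On the Fermi circle, therefore, $D_\pm=\mathcal D(\chi_\pm)$ with $\mathcal D(\chi)=\chi/(1-\chi)$.

### C. Eliashberg Treatment

We work with the linearized Eliashberg equations on the Fermi surface. They are appropriate when the exchanged phonons have energies well below the Fermi energy. Let $\nu_j=2\pi Tj$, let $\varphi_n=\Delta_n/|2n+1|$, and let $\langle\cdot\rangle$ denote Fermi-surface averaging. For even-frequency gaps, $\varphi_{-n-1}=\varphi_n$, the equations are the stationarity conditions of

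$$Q=\sum_{n\ge0}\Big[\sum_{m\in\mathbb Z}\langle\!\langle\varphi_nP_{n-m}\varphi_m\rangle\!\rangle-\Big\langle\Big(2n+1+\sum_{|j|\le n}Z_j\Big)\varphi_n^2\Big\rangle\Big].\tag{6}$$

The critical temperature is the supremum of the temperatures at which $Q$ takes a positive value. For odd-parity pairing in the homogeneous mixture,

$$P_j=\tfrac12\big[D(\mathbf k-\mathbf k',\nu_j)-D(\mathbf k+\mathbf k',\nu_j)\big],\qquad Z_j=\langle D(\mathbf k-\mathbf k',\nu_j)\rangle_{\mathbf k'}.$$

For pairing between the layers,

$$P_j=\tfrac12(D_+-D_-),\qquad Z_j=\tfrac12\langle D_++D_-\rangle.$$

A gap that is isotropic in the plane is then odd under $z\to-z$. In both geometries, $O_j\equiv\langle|P_j|\rangle_{\mathbf k'}\le Z_j$.

Variational estimates of this form go back to Refs. [14,15], and sharp isotropic bounds are given in Refs. [16,17]. We derive two elementary versions suited to our kernels.

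*Upper test.* Put $h_n=1/|2n+1|$. In Eq. (6) we use

$$2|\varphi_n\varphi_m|\le\varphi_n^2h_m/h_n+\varphi_m^2h_n/h_m$$

and $Z_j\ge O_j$. This gives

$$Q\le\sum_{n\ge0}(2n+1)\Big\langle\varphi_n^2\Big(\sum_{j\ge1}O_jc_{nj}-1\Big)\Big\rangle,\qquad c_{nj}=h_{n+j}+h_{n-j}-2h_n\mathbf 1_{j\le n}.$$

Convexity of $h_n$ for $n\ge0$ gives $c_{nj}\ge0$. Moreover, $\sum_{j\le J}c_{nj}\le\sum_{j\le J}c_{0j}$ for every $J$:

- For $J\ge n$, the left side is $\sum_{|m-n|\le J}h_m-1$, and the window centered at $0$ contains the $2J+1$ largest weights.
- For $J<n$, it is at most $\sum_{j\le J}h_{n-j}\le\sum_{j\le J}1/(2j-1)$.

Now suppose that $O_j\le u_j$ for $j\ge1$, with $u_j$ nonincreasing. Since $c_{0j}=4j/(4j^2-1)$, summation by parts shows that **there is no pairing if**

$$\sum_{j\ge1}\frac{4j}{4j^2-1}\,u_j\le1.\tag{7}$$

*Lower test.* For the bilayer, take $\varphi_0=1$ and $\varphi_1=1/4$, with all higher components zero. Writing $P_j$ for its average, we find

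$$16Q=24P_1-2Z_1+8P_2+P_3-19-17(Z_0-P_0).$$

The static value of $D_+$ cancels, although it becomes large at the instability. Let $\Lambda_j=\frac12\langle D_+(\nu_j)\rangle$, and suppose that $D_-\le\gamma$ at all frequencies. Then **pairing occurs if**

$$S\equiv22\Lambda_1+8\Lambda_2+\Lambda_3>19+\tfrac{69}{2}\gamma.\tag{8}$$

## III. CRITICAL TEMPERATURE OF THE HOMOGENEOUS MIXTURE

The screened interaction is

$$D=\frac{\lambda}{1-\varepsilon-\lambda L+3\varepsilon p^2/k^2+\xi^2k^2+\nu^2/(v^2k^2)}.$$

Setting $\nu=p=0$ and letting $k\to0$ shows that stability requires $\lambda\le1-\varepsilon$. This replaces the condition $\lambda<1$ of Ref. [3].

In the stable region the denominator is at least

$$\xi^2k^2+\frac{\nu^2}{v^2k^2}\ge\frac{2\xi|\nu|}{v}=\frac{|\nu|}{\mu}.$$

Hence $0\le D\le\lambda\mu/|\nu|$. The kernel $P_j$ is half the difference of two numbers in this interval, so we may take $u_j=\lambda\mu/(4\pi Tj)$. Using $\sum_{j\ge1}4/(4j^2-1)=2$ in Eq. (7), we obtain

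$$T_c\le\frac{\lambda\mu}{2\pi}\le\frac{(1-\varepsilon)\mu}{2\pi}.$$

This proves Eq. (1). The bound does not involve the fermion density or mass, and first-order phase separation can only shrink the allowed region.

The example of Ref. [3] has $\varepsilon=0.8$, $m_B=127$ amu, $a_{BB}=250a_0$ and $n_B=2.76\times10^{14}\ \mathrm{cm}^{-3}$. These give $\mu\approx175$ nK, and its fermion density gives $\delta\approx0.55$. The quoted coupling $\lambda=0.874$ exceeds the threshold $0.2$. For this condensate Eq. (1) allows at most $5.6$ nK, compared with the quoted $80$ nK.

## IV. CRITICAL TEMPERATURE OF A BILAYER

### A. Close Layers

Let $\varepsilon<1$ and $b/\xi\to0$. Since $d\le1/(1-\varepsilon+\xi^2p^2)$, Eq. (5) converges uniformly in $q$ and $\nu$. We find $\chi_-\to0$ and $\chi_+\to2G\int d\,dp/2\pi$.

To evaluate the integral, write

$$d=\frac{p^2+q^2}{\xi^2(p^2+a_1^2)(p^2+a_2^2)},\qquad a_1a_2=\frac{R}{v\xi},\qquad a_1^2+a_2^2=\frac{c}{\xi^2}+2q^2.$$

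Residues give $\int d\,dp/2\pi=[1+q^2/(a_1a_2)]/[2\xi^2(a_1+a_2)]$, and so

$$\chi_+=\frac{G}{\xi}\,\frac{1+e_q/R}{\sqrt{c+(e_q+R)/\mu}}.\tag{9}$$

Suppose that $8\delta^2\le c$, so that $e_q\le c\mu$ on the Fermi circle. For $\nu\ge(1-\varepsilon)\mu$ we have $R\le\nu+e_q\le\nu+c\mu$. It follows that

$$(1+e_q/R)^2\ge1+\frac{2e_q}{c\mu+\nu},\qquad c\mu+e_q+R\le c\mu+\nu+2e_q.$$

Therefore

$$\chi_+(q,\nu)\ge\frac{G}{\xi\sqrt{c+\nu/\mu}}.\tag{10}$$

At $\nu=0$, put $t=e_q/E_q$, which satisfies $t<1$ and $t\le\xi q/\sqrt{1-\varepsilon}$. Equation (9) becomes

$$\chi_+(q,0)=\frac G\xi\,\frac{1+t}{\sqrt{c+2(1-\varepsilon)t/(1-t)}}.\tag{11}$$

Consequently $L\chi_+\le[G/(\xi\sqrt c)]\,(1+2\delta/\sqrt{1-\varepsilon})$ for all $q$. As $\delta\to0$, every $G<\xi\sqrt c$ is thus stable.

Let $G$ approach this value and choose $2\pi T=1.9c\mu$. Equation (10) gives $\Lambda_j\ge1/[2(\sqrt{1+1.9j}-1)]$, so

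$$(\Lambda_1,\Lambda_2,\Lambda_3)\ge(0.711,\,0.419,\,0.314),\qquad S>19.3.$$

The lower test is satisfied, which proves Eq. (2) in the limit $b/\xi\to0$ followed by $\delta\to0$.

The second limit can be avoided in the example of Ref. [3], where $8\delta^2<c=2.6$. There the square of the last factor in Eq. (11) is $(1+t)^2(1-t)/(2.6-2.2t)$. This is below $0.82$, because $t^3+t^2-2.804t+1.132$ is positive at its minimum $t\approx0.689$. Hence $G=\xi/\sqrt{0.82}$ is stable.

At $2\pi T=1.1\mu$, Eq. (10) gives $\Lambda_j\ge(0.673,\,0.508,\,0.416)$ and $S>19.2$. With the same condensate and Fermi wave number, close layers therefore have

$$T_c^*>0.175\,\mu>30\ \mathrm{nK}.\tag{12}$$

### B. Distant Layers

Without dipoles, the static attraction between the layers decays exponentially on the scale $\xi$. Near $\varepsilon=1$, however, the soft phonons travel almost parallel to the layers and extend far along $z$. Define

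$$E=E_{2k_F},\qquad s=\frac{E}{2k_Fv\sqrt c}=\sqrt{\frac{1-\varepsilon+4\delta^2}{c}},\qquad w=\frac{1-\varepsilon}{1-\varepsilon+4\delta^2},$$

$$\eta=\frac{2k_FG}{cs},\qquad\Gamma_1=\frac{s}{2k_F\ell},\qquad\Gamma=\Gamma_1+2k_Fbs.$$

The distant-layer limit is $s\to0$ at fixed $k_F$, $b$ and $\rho$, with $w$ arbitrary. In this limit $\Gamma\to0$ and $b/\xi\to\infty$.

*The kernel.* We have $d=(q^2+p^2)/(A+B)$, with $A=R^2/v^2+cp^2$ and $B=\xi^2p^2(2q^2+p^2)$. Setting $d_0=q^2/A$ gives

$$d-d_0=\frac{p^2}{A}\,\frac{A-\xi^2q^2(2q^2+p^2)}{A+B}.$$

Since $A\ge\xi^2q^4$ and $A+B\ge\xi^2k^4$, the second factor lies in $[-1,1]$. Thus

$$|d-d_0|\le p^2/A\le1/c.\tag{13}$$

With $x=q^2/4k_F^2$ and $y=\nu/E$, the leading term is

$$2G\int\frac{dp}{2\pi}\,d_0=\eta X,\qquad X=\frac{x}{\sqrt{wx+(1-w)x^2+y^2}}.\tag{14}$$

It contains neither $b$ nor $\rho$.

There are two corrections. The layers do not overlap, so Eq. (13) and Parseval's identity bound the contribution of $d-d_0$ to $\chi_\pm$ by $G/(c\ell)=\eta\Gamma_1$. For the form factors we use $d_0\le q^2/(cp^2)$ and $\int(1-\cos pz)\,dp/(2\pi p^2)=|z|/2$. The latter gives

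$$\int\frac{dp}{2\pi}\,\frac{2-|\tilde\rho|^2(1+\cos pb)}{p^2}=\frac12\iint\rho(z)\rho(z')\big(|z-z'|+|z-z'+b|\big)dz\,dz'\le b.$$

Combining these estimates, we find

$$\chi_\pm\le\eta(X+\Gamma_1)\quad\text{for all }q,\qquad\chi_+\ge\eta(X-\Gamma),\quad\chi_-\le\eta\Gamma\quad\text{for }q\le2k_F.\tag{15}$$

At $\nu=0$ we have $LX\le1$, with equality at $x=1$. The bilayer is therefore stable if $\eta(1+\Gamma_1)<1$, and stability requires $\eta(1-\Gamma)<1$. At $\varepsilon=1$ the static $X$ equals $1$ for every $q$, so all momentum transfers on the Fermi circle soften together.

*Lower bound.* Choose the stable value $\eta=1/(1+\Gamma)$ and put $\eta'=1/(1+2\Gamma)$. Equation (15) gives $D_-\le\Gamma$ and

$$D_+\ge\frac{X-\Gamma}{1+2\Gamma-X}\ge(1-\Gamma)\,\mathcal D(\eta'X)-\Gamma.$$

By Eq. (8), pairing occurs if

$$(1-\Gamma)S'>19+50\Gamma,\tag{16}$$

where $S'$ is formed from $\Lambda'(y)=\frac12\langle\mathcal D(\eta'X)\rangle$ at $y_j=2\pi Tj/E$.

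On the Fermi circle $x=\sin^2(\phi/2)$ with $\phi$ uniformly distributed. For every $w$,

$$X\ge\frac{x}{\sqrt{x+y^2}}\ge\frac{2ax}{1+2y^2+x},\qquad a=\sqrt{1+y^2}.$$

The average $\langle[\alpha(1-x)+\beta x]^{-1}\rangle=(\alpha\beta)^{-1/2}$ then yields

$$\Lambda'(y)\ge\frac{a\eta'}{\beta+\sqrt{\alpha\beta}},\qquad\alpha=1+2y^2,\quad\beta=2a(a-\eta').$$

Substitution verifies Eq. (16) in the following cases.

| Range | $\eta'\ge$ | $y_1$ | $(\Lambda'_1,\Lambda'_2,\Lambda'_3)\ge$ | $S'\ge$ | $T_c^*/E>$ |
|---|---|---|---|---|---|
| $\Gamma\to0$ | $\to1$ | 0.70 | (0.776, 0.288, 0.166) | 19.54 | 0.11 |
| $\Gamma\le0.01$ | 0.98 | 0.63 | (0.825, 0.319, 0.185) | 20.88 | 0.10 |
| $\Gamma\le0.05$ | 0.90 | 0.38 | (0.919, 0.495, 0.305) | 24.48 | 0.06 |

*Upper bound.* The function $\mathcal D$ is superadditive, so $Z_j\le\frac12\langle\mathcal D(\chi_++\chi_-)\rangle$ whenever the argument is below one. Equation (13) gives

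$$\chi_++\chi_-\le\eta X_0+r(\nu),\qquad X_0=\frac{x}{\sqrt{x^2+y^2}},\qquad r=2G\int\frac{dp}{2\pi}\,\frac{|\tilde\rho|^2p^2}{\nu^2/v^2+cp^2}.$$

The remainder $r$ decreases with $\nu$. It is bounded both by $2\eta\Gamma_1$ and by $\eta\int\rho'^2dz/(4k_F^3sy^2)$. For $y_1\ge0.94$ we have $X_0<0.73$, so $r$ contributes only $O(s\ln(1/s))$ to Eq. (7). Stability restricts $\eta$ to at most $1+O(s)$.

It remains to apply Eq. (7) to

$$u(y)=\tfrac12\langle\mathcal D(X_0)\rangle=\frac{\langle x^2+x\sqrt{x^2+y^2}\rangle}{2y^2}.$$

The first three moments of $x$ are $1/2$, $3/8$ and $5/16$. The Minkowski and Cauchy-Schwarz inequalities give, respectively,

$$\frac{3+4\sqrt{y^2+9/16}}{16y^2}\le u(y)\le\frac{3+4\sqrt{y^2+5/8}}{16y^2}.\tag{17}$$

At $y_1=0.94$, the upper expression gives $u_1<0.560$, $u_2<0.198$ and $ju_j<0.347$ for all $j\ge3$. Since $\sum_{j\ge3}4/(4j^2-1)=2/5$, the sum in Eq. (7) is less than

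$$\tfrac43(0.560)+\tfrac8{15}(0.198)+\tfrac25(0.347)<0.992.$$

The sum decreases with temperature. For small $s$ we therefore have $T_c^*\le0.94E/2\pi<0.15E$, which completes the proof of Eq. (3).

At $\varepsilon=1$ we have $X=X_0$, so the lower expression in Eq. (17) can be used in Eq. (16). At $y_1=0.76$ it gives $(0.786,\,0.264,\,0.151)$ and $S'>19.5$. Because $E=4(m_F/m_B)T_F$ in this case, we obtain

$$0.48\,\frac{m_F}{m_B}\le\frac{T_c^*}{T_F}\le0.60\,\frac{m_F}{m_B}\qquad(\varepsilon=1,\ s\to0).\tag{18}$$

## V. OPTIMAL CRITICAL TEMPERATURE PRIOR TO PHASE SEPARATION

In a homogeneous mixture, first-order phase separation generally precedes the linear instability [2,3]. We now show that this does not happen to the distant bilayer at $\varepsilon=1$ with $U_{BF}>0$. Here $\eta=G/(\sqrt3\xi)$.

We use the full Gross-Pitaevskii energy for the bosons and the local-density energy for the fermions. The system is periodic in the plane, with area $\mathcal A$. The condensate density is $n_B(1+f)$, with $f\to0$ as $|z|\to\infty$. The layer densities are $\sigma+\tau_i\ge0$, with $\int\tau_i\,d^2r=0$. Relative to the state $f=\tau_i=0$, the energy is

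$$\mathcal E=\mathcal E_B+\sum_i\int\frac{\tau_i^2}{2N}\,d^2r+U_{BF}n_B\sum_i\int\rho_i(\sigma+\tau_i)f\,d^3r,$$

$$\mathcal E_B=\frac{n_B\mu}{2}\int\left[\frac{\xi^2|\nabla f|^2}{1+f}+3|\mathbf g|^2\right]d^3r.$$

The field $\mathbf g$ has Fourier components $\mathbf k\,pf_{\mathbf k}/k^2$, so $\nabla\cdot\mathbf g=\partial_zf$.

We bound $\mathcal E_B$ by a Bogomolny-type argument, similar to one used for smectics [18]. Let

$$F(f)=\tfrac43\big[(1+f)^{3/2}-1\big]-2f.$$

Then $F''=(1+f)^{-1/2}$ and $F'^2=6F/(1+2\sqrt{1+f})\le6F$. Let $\bar\rho=(\rho_1+\rho_2)/2$, and choose $W(z)$ with $W'=\bar\rho$ and $|W|\le1/2$. Two integrations by parts give

$$I\equiv\int\bar\rho F\,d^3r=\int WF''\,\nabla f\cdot\mathbf g\,d^3r+\int\bar\rho F'g_z\,d^3r.$$

The first term is at most $\mathcal E_B/(2\sqrt3n_B\mu\xi)$. Since $\bar\rho\le1/2\ell$, the second is at most $\sqrt{3I/\ell}\,\|\mathbf g\|\le\vartheta I+3\|\mathbf g\|^2/(4\vartheta\ell)$. Choosing $\vartheta^2=\sqrt3\xi/\ell<1$, we find

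$$(1-\vartheta)\mathcal E_B\ge KI,\qquad K=2\sqrt3\,n_B\mu\xi\,\frac{(1-\vartheta)^2}{1+\vartheta}.\tag{19}$$

The remaining part, $\vartheta\mathcal E_B\ge\frac32\vartheta n_B\mu\|\mathbf g\|^2$, controls the term proportional to $\sigma$. The in-plane averages of $f$ and $g_z$ coincide, so that term is at least $-2U_{BF}n_B\sigma\sqrt{\mathcal A/2\ell}\,\|\mathbf g\|$. The sum of the two is at least $-\eta\vartheta\mathcal A\sigma^2/3N$.

The term proportional to $\tau_i$ is controlled by Eq. (19) and the Legendre transform of $F$. This transform is $u^2/2+u^3/12$ for $u\ge-2$ and $-u-2/3$ otherwise. Hence

$$F(f)-uf\ge-\tfrac12u^2\big[1+\max(u,0)/6\big].$$

We take $u=-2U_{BF}n_B\tau_i/K$ and use $\tau_i\ge-\sigma$. Collecting all terms gives

$$\mathcal E\ge(1-\tilde\eta)\sum_i\int\frac{\tau_i^2}{2N}\,d^2r-\frac{\eta\vartheta\mathcal A\sigma^2}{3N},\qquad\tilde\eta=\eta\,\frac{1+\vartheta}{(1-\vartheta)^2}\left(1+\frac{U_{BF}n_B\sigma}{3K}\right).$$

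If $\tilde\eta<1$, every state with $\mathcal E\le0$ therefore satisfies

$$\frac{1}{2\mathcal A}\sum_i\int\frac{\tau_i^2}{\sigma^2}\,d^2r\le\frac{\eta\vartheta}{3(1-\tilde\eta)}.\tag{20}$$

For a weakly interacting condensate, $n_B\xi^3\to\infty$ at fixed $\mu$ and $\eta$, the last factor in $\tilde\eta$ tends to one. In the distant-layer limit $\vartheta\to0$. The right side of Eq. (20) then vanishes for every $\eta<1$. No state with a finite contrast in the fermion density can be the ground state below the linear threshold.

We can now compare the optima for a given condensate.

- **Close layers.** Equation (2) exceeds the ceiling (1) by a factor of at least $1.88(1+2\varepsilon)/(1-\varepsilon)$. For the example of Ref. [3], Eq. (12) exceeds it more than fivefold.
- **Distant layers.** Since $E=2(1-\varepsilon)\mu\sqrt{1-w}/w$, Eq. (3) exceeds the ceiling by at least $1.38\sqrt{1-w}/w$ when $w<0.72$. This factor diverges as $w\to0$. For the mass ratio $6/127$ of Ref. [3], Eq. (18) places $T_c^*$ between $0.022$ and $0.029\,T_F$.
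- **Static coupling.** Stability limits the unscreened interlayer coupling $\frac12\langle\chi_+-\chi_-\rangle$ to $1/2$. By Eq. (15), distant layers at $\varepsilon=1$ approach this limit. The corresponding coupling implied by the 80 nK example of Ref. [3] is about $0.35$.

These results have several limits of scope. Equations (1)–(3) are theorems about the Eliashberg equations with harmonic phonons, and vertex corrections are omitted. For close layers, the neglect of these corrections requires $c\mu\ll T_F$. The ratio is about $0.2$ in Eq. (12), while Eq. (2) needs the smaller mass ratio $m_F/m_B\ll\delta^2\ll1-\varepsilon$. For distant layers it requires $E\ll T_F$. Quantum fluctuations of the condensate [19], which shift the effective value of $1-\varepsilon$, are also omitted.

In the bilayer, $T_c$ is the pairing temperature, and the Berezinskii-Kosterlitz-Thouless transition lies below it. Close layers need a spacing well below the healing length, and for them we have established only linear stability. Distant layers have $T_c^*=O(s^2\mu)$, which is low in absolute units. We have not optimized the intermediate regime $\Gamma\sim1$, which is the one most relevant to species-selective trapping of lithium in erbium [20]. Equations (5)–(8) apply there unchanged.

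## VI. CONCLUSION

In a homogeneous mixture, the soft phonons that enhance odd-parity pairing also set the stability threshold. The critical temperature is consequently bounded by $(1-\varepsilon_{dd})n_BU_{BB}/2\pi$, and this bound vanishes where the dipolar enhancement was expected to be greatest.

A bilayer exceeds this ceiling. At small spacing it uses the stiff phonons along the dipoles and reaches a temperature that grows with $1+2\varepsilon_{dd}$. At large spacing it uses the soft phonons, whose attraction is independent of the distance between the layers. The optimal temperature is then fixed to within 20% by a single phonon energy, and it remains nonzero at $\varepsilon_{dd}=1$.

## References

[1] D. V. Efremov and L. Viverit, Phys. Rev. B **65**, 134519 (2002).

[2] L. Viverit, C. J. Pethick, and H. Smith, Phys. Rev. A **61**, 053605 (2000).

[3] B. Kain and H. Y. Ling, arXiv:1112.4222.

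[4] D.-W. Wang, Phys. Rev. Lett. **96**, 140404 (2006).

[5] T. Enss and W. Zwerger, arXiv:0807.0002.

[6] J. J. Kinnunen, Z. Wu, and G. M. Bruun, Phys. Rev. Lett. **121**, 253402 (2018).

[7] V. Mishra, arXiv:2610.03094.

[8] O. Dutta and M. Lewenstein, arXiv:1003.0329.

[9] B. Kain and H. Y. Ling, arXiv:1309.1139.

[10] Y. Nishida, arXiv:0906.4584.

[11] D. Suchet, Z. Wu, F. Chevy, and G. M. Bruun, arXiv:1702.08129.

[12] J. M. Midtgaard, Z. Wu, and G. M. Bruun, arXiv:1705.10169.

[13] F. Stern, Phys. Rev. Lett. **18**, 546 (1967).

[14] G. Bergmann and D. Rainer, Z. Phys. **263**, 59 (1973).

[15] P. B. Allen and R. C. Dynes, Phys. Rev. B **12**, 905 (1975).

[16] M. K.-H. Kiessling, B. L. Altshuler, and E. A. Yuzbashyan, arXiv:2409.00532.

[17] D. Rens, arXiv:2611.20496.

[18] C. D. Santangelo and R. D. Kamien, Phys. Rev. Lett. **91**, 045506 (2003).

[19] A. R. P. Lima and A. Pelster, Phys. Rev. A **84**, 041604(R) (2011).

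[20] *Dissipationless tune-out trapping for a lanthanide-alkali quantum gas mixture*, arXiv:2506.08776.
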